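# The global div–curl lemma on domains with continuous boundary, and the sharp condition for mixed boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly proved the global div–curl lemma in $L^2$ for weak Lipschitz domains with a weak Lipschitz interface between the two boundary conditions. We replace both Lipschitz hypotheses by the optimal condition on moduli of continuity. Suppose that, in bi-Lipschitz charts, the boundary and the interface are graphs with moduli $\omega_1$ and $\omega_2$. In dimension at least three, the lemma holds for all such pairs if and only if $\omega_1(r)\omega_2(r)=o(r)$. Its distributional version holds if and only if $\omega_1(r)\omega_2(r)=O(r)$. The positive results cover differential forms of every degree and all $1<p<\infty$. In particular, Weck's selection theorem (the Maxwell compactness property) holds on every bounded domain with continuous boundary.

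## 1. Introduction

### 1.1 Previous results

The div–curl lemma of Murat [9] and Tartar [14] is an interior statement. Pauly [10, Theorems 3.1 and 5.11] proved a global version. Let $\Omega$ be a bounded weak Lipschitz domain whose boundary is split into $\Gamma_t$ and $\Gamma_n$ by a weak Lipschitz interface. Suppose that $E_n\rightharpoonup E$ in $H(\operatorname{curl})$ with zero tangential trace on $\Gamma_t$, and $H_n\rightharpoonup H$ in $H(\operatorname{div})$ with zero normal trace on $\Gamma_n$. Then $\int_\Omega E_n\cdot H_n\to\int_\Omega E\cdot H$.

For the same geometry, [10, Theorems 5.4 and 5.13] give a distributional version, based on an abstract theorem of Waurick [15]. Pauly and Skrepek [11] allow inhomogeneous boundary data on Lipschitz pairs. Kozono and Yanagisawa [7] treat $L^p$ on smooth domains.

Pauly's abstract theorem [10, Theorem 4.7] deduces the lemma for a Hilbert complex $(A_0,A_1)$ from the compactness of $D(A_1)\cap D(A_0^*)\hookrightarrow \mathsf H_1$. Taking the two sequences equal shows that this hypothesis is also necessary. Any improvement of the geometry must therefore improve this compact embedding, which is *Weck's selection theorem*.

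That theorem is due to Weck [17], Weber [16] and, for weak Lipschitz domains, Picard [12]. For mixed conditions see Jochmann [6], Gol'dshtein–Mitrea–Mitrea [5], and Bauer–Pauly–Schomburg [1, 2], who cover weak Lipschitz pairs in all dimensions. For unmixed conditions, Witsch [18] and Picard–Weck–Witsch [13] admit certain non-Lipschitz singularities, such as cusps. The recent account [8] still assumes a weak Lipschitz boundary. To my knowledge, the theorem was not known for general continuous, or even Hölder, boundaries, although its scalar case, Rellich's theorem, is classical there.

### 1.2 Setting

Let $N\ge2$, $1<p<\infty$ and $1/p+1/q=1$. Let $\Omega\subset\mathbb R^N$ be bounded and open. Let $\Gamma\subset\partial\Omega$ be closed, and put $\Gamma'=\overline{\partial\Omega\setminus\Gamma}$. These sets play the roles of $\overline{\Gamma_t}$ and $\overline{\Gamma_n}$. All forms are real.

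Let $\mathcal F(\Gamma)$ be the space of forms $u$ on $\mathbb R^N$ with $u,du\in L^\infty$ and with compact support disjoint from $\Gamma$. Let $X=X_p(\Omega,\Gamma)$ be the closure of their restrictions to $\Omega$ in the norm $\|u\|_p+\|du\|_p$. By mollification, the smooth forms in $\mathcal F(\Gamma)$ give the same closure. Superscripts denote degrees, so $dX^k\subset X^{k+1}$.

Let $Y^{N-k}$, with its graph norm, be the space of $(N-k)$-forms $H$ with $H,dH\in L^q(\Omega)$ and
$$\int_\Omega du\wedge H=(-1)^k\int_\Omega u\wedge dH\qquad\text{for all }u\in X^{k-1}.\tag{1}$$
This is the weak form of the complementary boundary condition. We always have $X_q(\Omega,\Gamma')\subset Y$, so our positive results also apply when both boundary conditions are defined by closure. For weak Lipschitz pairs and $p=2$ the two spaces coincide [2].

We consider two statements, each for all $0\le k\le N$.

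**(DC)** If $E_n\rightharpoonup E$ in $X^k$ and $H_n\rightharpoonup H$ in $Y^{N-k}$, then $\int_\Omega E_n\wedge H_n\to\int_\Omega E\wedge H$.

**(MT)** The same conclusion holds if $E_n\rightharpoonup E$ in $L^p$ and $H_n\rightharpoonup H$ in $L^q$, provided the functionals
$$\phi\mapsto\int_\Omega E_n\wedge d\phi,\qquad u\mapsto\int_\Omega du\wedge H_n$$
form relatively compact sets in $(Y^{N-k-1})'$ and $(X^{k-1})'$, respectively.

For $p=2$ and weak Lipschitz pairs, these are Pauly's global lemma and its distributional (Murat–Tartar) version. The case of vector fields is $N=3$, $k=1$.

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We write $f\in C^\omega$ if $|f(\xi)-f(\xi')|\le C\omega(|\xi-\xi'|)$. For points $x=(w,y,z)\in\mathbb R^{N-2}\times\mathbb R\times\mathbb R$, put
$$O_f=\{z<f(w,y)\},\qquad S_{f,g}=\{z=f(w,y),\ y\le g(w)\}.$$

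**Definition.** The pair $(\Omega,\Gamma)$ is *of class $(\omega_1,\omega_2)$* if every point of $\partial\Omega$ has a bounded open neighbourhood $U$ and a bi-Lipschitz map $\Theta$ of $U$ onto an open set $U'\subset\mathbb R^N$ such that
$$\Theta(U\cap\Omega)=U'\cap O_f,\qquad \Theta(U\cap\Gamma)=U'\cap S_{f,g}$$
for some $f\in C^{\omega_1}(\mathbb R^{N-1})$ and $g\in C^{\omega_2}(\mathbb R^{N-2})$.

Weak Lipschitz pairs are the case $f=g=0$.

### 1.3 New results

**Theorem 1.** Let $(\Omega,\Gamma)$ be of class $(\omega_1,\omega_2)$.

**(a)** Suppose $\omega_1(r)\omega_2(r)=O(r)$ as $r\to0$. Then there are a bounded operator $K$ of degree $-1$ and a compact operator $R$ of degree $0$ on the $L^p$ forms on $\Omega$ such that $KX\subset X$ and
$$E=dKE+KdE+RE\qquad(E\in X).\tag{2}$$
Moreover, (MT) holds, and $dX^{k-1}$ is closed and of finite codimension in $\{E\in X^k:dE=0\}$.

**(b)** Suppose $\omega_1(r)\omega_2(r)=o(r)$. Then $\|K\|$ can be made arbitrarily small in (2), and (DC) holds.

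The proof also allows the moduli to vary from chart to chart.

Every bounded uniformly continuous function belongs to some $C^\omega$. Taking one of the two moduli equal to $r$, we see that (b) applies in each of the following cases:

* The boundary is locally the graph of a continuous function, and $\Gamma=\emptyset$ or $\Gamma=\partial\Omega$. Here one takes $g$ to be a constant of large absolute value.
* The functions $f$ are merely continuous and the functions $g$ are Lipschitz.
* The functions $f$ are Lipschitz and the functions $g$ are merely continuous.

**Corollary 2 (Weck's selection theorem).** Assume the hypothesis of Theorem 1(b), and let $p=2$. Let $\mu$ be a bounded operator on $L^2$ forms of degree $k$ with $\langle\mu E,E\rangle\ge\kappa\|E\|_2^2$ for some $\kappa>0$. Then $\{E\in X^k:*\mu E\in Y^{N-k}\}$ embeds compactly in $L^2$.

In particular, for every bounded open set $\Omega\subset\mathbb R^3$ with continuous boundary, the spaces
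$$H_0(\operatorname{curl})\cap H(\operatorname{div})\qquad\text{and}\qquad H(\operatorname{curl})\cap H_0(\operatorname{div})$$
embed compactly in $L^2(\Omega)^3$.

Both conditions in Theorem 1 are optimal.

**Theorem 3.** Let $N\ge3$, and let $\omega_1,\omega_2$ be moduli with
$$\eta_0:=\limsup_{r\to0}\frac{\omega_1(r)\omega_2(r)}{r}>0.$$
There is a pair $(\Omega,\Gamma)$ of class $(\omega_1,\omega_2)$ with the following property. For every $1<p<\infty$ there are $1$-forms $E_n\in\mathcal F(\Gamma)$ and closed $(N-1)$-forms $H_n\in\mathcal F(\Gamma')$ such that
$$E_n\rightharpoonup0\text{ in }X,\qquad H_n\rightharpoonup0\text{ in }Y,\qquad\int_\Omega E_n\wedge H_n=\tfrac16 .$$
Thus (DC) fails. If $\eta_0=\infty$, then in addition $\|dE_n\|_p\to0$, so (MT) fails too.

By [10, Theorem 4.7], the embedding in Corollary 2 with $k=1$ and $\mu=I$ is not compact for these pairs.

For a $C^{0,\alpha}$ boundary and a $C^{0,\beta}$ interface, with $0<\alpha,\beta\le1$ and $N\ge3$, we obtain the following classification.

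| | (DC) and Weck's theorem | (MT) |
|---|---|---|
| $\alpha+\beta>1$ | always hold | always holds |
| $\alpha+\beta=1$ | can fail | always holds |
| $\alpha+\beta<1$ | can fail | can fail |

Optimality here refers to classes of pairs. We do not characterise individual pairs, nor claim that our classes contain all the domains of [13, 18].

### 1.4 Method

For a vector field on a subgraph $\{z<f\}$ in $\mathbb R^3$, Cartan's homotopy formula reads
$$E(x)-E(x-te_3)=\nabla\!\int_0^tE_3(x-se_3)\,ds+\int_0^t(\operatorname{curl}E\times e_3)(x-se_3)\,ds .$$
Both integrals are $O(t)$ in $L^p$, however rough $f$ is. The translate $E(\cdot-te_3)$ involves only interior values of $E$. This is the mechanism for unmixed conditions.

For mixed conditions, points must move outwards on $\Gamma$ and inwards on the rest of the boundary. We use a shear whose gradient may blow up at the interface, and control the singularity by Hardy's inequality.

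Averaging homotopy operators, and composing them chart by chart, are ideas of de Rham [4]. For Lipschitz domains, formulas of type (2) are in Costabel–McIntosh [3]. The new ingredients are the local construction in Section 3 and the example in Section 5.

## 2. Two standard tools

**Cartan's formula.** Let $\Phi:[s_0,s_1]\times\mathbb R^N\to\mathbb R^N$ be Lipschitz, and let $E$ be a smooth $k$-form. Put
$$(J_\Phi E)_x(v_2,\dots,v_k)=\int_{s_0}^{s_1}E_{\Phi(s,x)}\big(\partial_s\Phi,\,D_x\Phi\,v_2,\dots,D_x\Phi\,v_k\big)\,ds,\tag{3}$$
with $J_\Phi E=0$ if $k=0$. Then, in the sense of distributions,
$$\Phi_{s_1}^*E-\Phi_{s_0}^*E=dJ_\Phi E+J_\Phi dE.\tag{4}$$

For smooth $\Phi$ this is classical. In general, extend $\Phi$ to be constant in $s$ on each side of $[s_0,s_1]$, mollify it, and apply the smooth formula on $[s_0-1,s_1+1]$. The mollified maps converge uniformly, and their derivatives converge boundedly almost everywhere. The same is true of the two end maps, so (4) follows.

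**Hardy's inequality.** For $e\in L^p(\mathbb R)$,
$$\Big\|\int_{\mathbb R}\frac{|e(b)|}{\max(|a|,|b|)}\,db\Big\|_{L^p(da)}\le2(p+q)\|e\|_p.\tag{5}$$
To see this, substitute $b=a\tau$ and apply Minkowski's inequality, using
$$\int_{\mathbb R}\frac{|\tau|^{-1/p}}{\max(1,|\tau|)}\,d\tau=2(p+q).$$

## 3. The local homotopy formula

We identify an $L^p$ form on an open set with its extension by zero. An operator $A$ has *propagation at most $\delta$* if $\operatorname{supp}AE$ always lies in the closed $\delta$-neighbourhood of $\operatorname{supp}E$.

**Proposition 4.** Let $O=O_f$ and $S=S_{f,g}$, where $f\in C^{\omega_1}$, $g\in C^{\omega_2}$ and $\omega_1(r)\omega_2(r)=O(r)$. For every $\delta>0$ there are bounded operators $K,R$ on the $L^p$ forms on $O$, of degrees $-1$ and $0$, such that:

1. $K$ maps $X_p(O,S)$ into itself, and $E=dKE+KdE+RE$ on this space;
2. $K$ has propagation at most $\delta$;
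3. $\zeta R$ is compact for every bounded function $\zeta$ with bounded support.

If $\omega_1(r)\omega_2(r)=o(r)$, we can also arrange that $\|K\|\le\delta$.

*Proof.* Replacing $\omega_1$ by $C\omega_1$ and $\omega_2$ by $C\omega_2+2r$ preserves both hypotheses. We may therefore assume that
$$|f(\xi)-f(\xi')|\le\omega_1(r),\qquad |g(w)-g(w')|+2r\le\omega_2(r)\tag{6}$$
whenever $|\xi-\xi'|\le r$ and $|w-w'|\le r$. Fix $T\in(0,1]$, to be chosen at the end, and put
$$\gamma=\omega_1(T),\qquad\eta=\sup_{0<r\le T}\frac{\omega_1(r)\omega_2(r)}r<\infty .$$

**Step 1: maps compatible with the boundary conditions.** Define the uniformly continuous functions
$$a(x)=y-g(w),\qquad c(x)=z-f(w,y).$$
Then $O=\{c<0\}$ and $S=\{c=0,\ a\le0\}$. For $\sigma>0$, let $G_\sigma=O\cup\{a>\sigma\}$. Let $\mathcal T_\sigma\subset\mathcal F(S)$ be the space of smooth forms with compact support in $G_\sigma$. These spaces increase as $\sigma$ decreases.

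The restrictions to $O$ of forms in $\bigcup_\sigma\mathcal T_\sigma$ are dense in $X_p(O,S)$. Indeed, if $E\in\mathcal F(S)$ is smooth, the compact set $\operatorname{supp}E\cap\overline O$ lies in some $G_\sigma$. Multiply $E$ by a cutoff that is supported in $G_\sigma$ and equals $1$ near this set. This does not change $E|_O$.

Call a map $\phi:\mathbb R^N\to\mathbb R^N$ *$\sigma$-allowed* if
$$\phi(S)\cap G_\sigma=\emptyset,\qquad\phi(O)\cap G_\sigma\subset O.$$
Let $\Phi$ be a Lipschitz homotopy through $\sigma$-allowed maps with $|\Phi_s(x)-x|$ bounded, and let $E\in\mathcal T_\sigma$. We record two facts.

**(A)** $J_\Phi E\in\mathcal F(S)$. Indeed, this form is supported in the compact set $\{x:\Phi_s(x)\in\operatorname{supp}E\text{ for some }s\}$, which misses $S$. It is bounded, and its differential is bounded by (4).

**(B)** The restrictions to $O$ of $J_\Phi E$ and $\Phi_s^*E$ do not change if $E$ is replaced by $1_OE$. This follows from $\Phi_s(O)\cap G_\sigma\subset O$.

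We shall use the volume-preserving shears
$$\phi_{t,h}(w,y,z)=\big(w,\ y-t,\ z+h(w,y)\big),\qquad0\le t\le T.$$
Put $F(t,w,y)=f(w,y-t)-f(w,y)$, so that $|F|\le\gamma$. Then
$$a\circ\phi_{t,h}=a-t,\qquad c\circ\phi_{t,h}=c+h-F(t,\cdot).\tag{7}$$
Hence $\phi_{t,h}$ is $\sigma$-allowed provided
$$h\ge F(t,\cdot)\ \text{ where }a\le0,\qquad h\le F(t,\cdot)\ \text{ where }a-t\ge\sigma.\tag{8}$$
These conditions are convex in $h$.

**Step 2: choice of the shear.** On $\Pi=[0,T]\times\mathbb R^{N-1}$, with points $P=(t,w,y)$, put
$$b=a-t,\qquad\mathcal D=\{a\le0\},\qquad\mathcal N=\{b\ge\sigma\}.$$
We construct a Lipschitz function $h$ on $\Pi$ such that
$$|h|\le\gamma,\qquad h\ge F\text{ on }\mathcal D,\qquad h\le F\text{ on }\mathcal N,\qquad|\nabla h|\le\frac{3\eta}{\max(|a|,|b|,\sigma)}\ \text{ a.e.}\tag{9}$$

For $D\in\mathcal D$ and $Q\in\mathcal N$, which are necessarily distinct, set
$$h_{D,Q}(P)=\frac{|P-Q|\,F(D)+|P-D|\,F(Q)}{|P-D|+|P-Q|},\qquad h=\sup_{D\in\mathcal D}\ \inf_{Q\in\mathcal N}h_{D,Q}.$$
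Clearly $|h|\le\gamma$. If $P\in\mathcal D$, the choice $D=P$ gives $h(P)\ge F(P)$. If $P\in\mathcal N$, the choice $Q=P$ gives $h(P)\le F(P)$.

For the gradient bound, let $r=|P-D|+|P-Q|$. By (6), $a$ and $b$ vary by at most $\omega_2(r)$ between any two of the points $P,D,Q$. Since $b(D)\le a(D)\le0$ and $b(Q)\ge\sigma$, we get
$$-\omega_2(r)\le b(P)\le a(P)\le\omega_2(r),\qquad\sigma\le b(Q)-b(D)\le\omega_2(r).\tag{10}$$

Next, $|F(D)-F(Q)|$ is at most $\omega_1(2r)+\omega_1(r)\le3\omega_1(r)$, and also at most $2\omega_1(T)$. The gradient of $P\mapsto|P-D|/(|P-D|+|P-Q|)$ has length at most $1/r$. Therefore
$$|\nabla h_{D,Q}(P)|\le\frac{3\omega_1(\min(r,T))}r\le\frac{3\eta}{\omega_2(r)}.$$
For $r>T$, the last step uses $\omega_2(r)/r\le\omega_2(T)/T$, which follows from concavity.

By (10), every $h_{D,Q}$ satisfies the gradient bound in (9). That bound is a bounded continuous function of $P$, independent of $D$ and $Q$. Suprema and infima preserve Lipschitz bounds on the intersection of $\Pi$ with any ball. So $h$ is Lipschitz and satisfies (9).

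**Step 3: a final map with room to mollify.** The subsets $\{a\le0\}$ and $\{a\ge T/2\}$ of $\mathbb R^{N-1}$ are at positive distance. Choose a Lipschitz function $h_*$ with $|h_*|\le2\gamma$ that equals $2\gamma$ on the first set and $-2\gamma$ on the second. It satisfies (8) with $t=T$ for every $\sigma$.

Put $\Psi=\phi_{T,h_*}$. By (7):

* if $x\in S$, then $c(\Psi x)\ge\gamma$ and $a(\Psi x)\le-T$;
* if $x\in O$, then $c(\Psi x)<-\gamma$ or $a(\Psi x)<-T/2$.

By uniform continuity of $a$ and $c$, there is $\rho\in(0,T]$ such that $\Psi+\xi$ is $\sigma$-allowed for all $|\xi|\le\rho$ and all $\sigma$. Neither $\Psi$ nor $\rho$ depends on $\sigma$.

**Step 4: the homotopy and its norm.** Join the identity to $\Psi+\xi$ in four stages:
$$\mathrm{id}=\phi_{0,0}\ \longrightarrow\ \phi_{0,h(0,\cdot)}\ \longrightarrow\ \phi_{T,h(T,\cdot)}\ \longrightarrow\ \Psi\ \longrightarrow\ \Psi+\xi .$$
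The second stage is $t\mapsto\phi_{t,h(t,\cdot)}$. The other three are straight-line homotopies. By (8), (9) and Step 3, all maps that occur are $\sigma$-allowed. They preserve volume and move points by at most $2T+2\gamma$.

Let $J_1,J_2,J_3,J_{4,\xi}$ be the corresponding operators (3). We apply them to zero extensions of forms in $L^p(O)$ and restrict the result to $O$. In what follows, $C$ depends only on $N$ and $p$.

For all our maps, $D_x\Phi\,v-v$ is a multiple of the vertical unit vector $e_z$. In stages 1 and 3, the velocity $\partial_s\Phi$ is also a multiple of $e_z$, of length at most $3\gamma$. Since $E$ is alternating, the derivatives of the shear drop out of (3). Thus
$$\|J_1\|+\|J_3\|\le C\gamma .$$

In stage 2 the velocity is $-e_y+(\partial_th)e_z$. Since $E$ is alternating, each nonzero term in (3) contains at most one derivative of $h$. Hence
$$|J_2E(x)|\le C\int_0^T\big(1+|\nabla h(t,w,y)|\big)\,\big|E\big(w,y-t,z+h(t,w,y)\big)\big|\,dt .$$
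Put $e(w,y)=\|E(w,y,\cdot)\|_{L^p(\mathbb R)}$. Minkowski's inequality and (9) give, with $a=y-g(w)$,
$$\|J_2E(w,y,\cdot)\|_{L^p(\mathbb R)}\le C\int_0^Te(w,y-t)\,dt+C\eta\int_{\mathbb R}\frac{e(w,g(w)+b)}{\max(|a|,|b|)}\,db .$$
Apply (5) for each fixed $w$, and then integrate in $w$. This yields the key estimate
$$\|J_2\|\le C(T+\eta),\qquad\text{uniformly in }\sigma .$$

Finally, $\|J_{4,\xi}\|\le C_\Psi|\xi|$, where $C_\Psi$ depends on the Lipschitz constant of $\Psi$. Decrease $\rho$ so that $C_\Psi\rho\le T$.

Let $j\ge0$ be an even mollifier supported in $\{|\xi|\le\rho\}$, and define
$$K_\sigma=-J_1-J_2-J_3-\int j(\xi)J_{4,\xi}\,d\xi,\qquad RE=\Psi^*(j*E)\big|_O .$$
The operator $R$ is bounded and independent of $\sigma$. It satisfies assertion 3 by the Arzelà–Ascoli theorem. The operator $K_\sigma$ has propagation at most $2T+2\gamma$, and
$$\|K_\sigma\|\le C(T+\gamma+\eta).\tag{11}$$

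Now let $E\in\mathcal T_\sigma$, so that also $dE\in\mathcal T_\sigma$. Add the four identities (4) and average over $\xi$. The support argument in (A) is uniform for $|\xi|\le\rho$. By (A) and (B) we obtain
$$K_\sigma E\in X_p(O,S),\qquad dK_\sigma E=E-K_\sigma dE-RE\quad\text{in }O.\tag{12}$$

**Step 5: the limit $\sigma\to0$.** The space $L^p$ is separable and reflexive. By (11), some sequence $K_{\sigma_i}$ with $\sigma_i\to0$ converges in the weak operator topology to an operator $K$. The limit inherits (11) and the propagation bound.

The graph of $d$ on $X_p(O,S)$ is a closed subspace of $L^p\times L^p$, hence weakly closed. So (12) holds with $K$ in place of $K_\sigma$ for all $E\in\bigcup_\sigma\mathcal T_\sigma$. By density it holds for all $E\in X_p(O,S)$.

Choose $T$ so small that $2T+2\gamma\le\delta$. If $\omega_1(r)\omega_2(r)=o(r)$, the right side of (11) also tends to $0$ with $T$. ∎

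## 4. Proofs of Theorem 1 and Corollary 2

### 4.1 The global formula

Cover $\overline\Omega$ by charts $(U_i,\Theta_i)$, $1\le i\le M$, with models $(O_i,S_i)$. At an interior point, use a ball and take $f$ to be a large constant.

Choose $\zeta_i\in C_c^\infty(U_i)$ such that the interiors $V_i$ of the sets $\{\zeta_i=1\}$ cover $\overline\Omega$. Choose $\tilde\zeta_i\in C_c^\infty(U_i)$ equal to $1$ near $\operatorname{supp}\zeta_i$. Fix $\lambda>0$ such that every ball $B(x,\lambda)$ with $x\in\overline\Omega$ lies in some $V_i$.

Bi-Lipschitz pullback is bounded on $L^p$, and it commutes with $d$ on bounded forms with bounded differential. Hence
$$\tau_iE=(\Theta_i^{-1})^*(\tilde\zeta_iE)$$
defines a bounded map $L^p(\Omega)\to L^p(O_i)$ and a bounded map $X\to X_p(O_i,S_i)$. Likewise $u\mapsto\zeta_i\Theta_i^*u$ is bounded in the opposite directions.

Take operators $K^{(i)},R^{(i)}$ from Proposition 4 with a small parameter $\delta_i$, and set
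$$K_i=\zeta_i\Theta_i^*K^{(i)}\tau_i,\qquad R_i=\zeta_i\Theta_i^*R^{(i)}\tau_i,\qquad Q_iE=(1-\zeta_i)E-d\zeta_i\wedge\Theta_i^*K^{(i)}\tau_iE .$$
These operators are bounded on $L^p(\Omega)$. Moreover, $K_iX\subset X$, the operator $R_i$ is compact, and $Q_iE$ always vanishes on $V_i$. If $\delta_i$ is small enough, $Q_i$ has propagation at most $\lambda/M$.

The form $d\tau_iE-\tau_idE$ is supported at a fixed positive distance from $\Theta_i(\operatorname{supp}\zeta_i)$. For small $\delta_i$ it is therefore annihilated by $\zeta_i\Theta_i^*K^{(i)}$. The product rule and Proposition 4 now give
$$P_i:=Q_i+R_i=I-dK_i-K_id\qquad\text{on }X.$$
In particular, $P_i$ maps $X$ into $X$ and commutes with $d$ there. Put
$$R=P_M\cdots P_1,\qquad K=\sum_{i=1}^MK_iP_{i-1}\cdots P_1 .$$
Then $KX\subset X$, and on $X$ we have
$$I-R=\sum_{i=1}^M(I-P_i)P_{i-1}\cdots P_1=dK+Kd .$$

The operator $R-Q_M\cdots Q_1$ is compact. We claim that $Q_M\cdots Q_1=0$. Given $x\in\overline\Omega$, choose $i$ with $B(x,\lambda)\subset V_i$. For any $E$, the form $Q_i\cdots Q_1E$ vanishes on this ball. After applying the remaining factors, of which there are at most $M-1$, it still vanishes on $B(x,\lambda/M)$. This proves the claim. So $R$ is compact and (2) holds.

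Under the hypothesis of (b), $\|K_i\|$ can be made arbitrarily small. Given $\varepsilon>0$, choose $\delta_1,\delta_2,\dots,\delta_M$ in this order so that
$$\|K_i\|\,\|P_{i-1}\cdots P_1\|\le\varepsilon/M.$$
Then $\|K\|\le\varepsilon$.

### 4.2 Closed range

The space $Z=\{E\in X^k:dE=0\}$ is closed in $L^p$. By (2), $R$ maps $Z$ into itself, and
$$(I-R)Z\subset dX^{k-1}\subset Z.$$
Since $R$ is compact, $(I-R)Z$ is closed and of finite codimension in $Z$. The same is therefore true of $dX^{k-1}$.

### 4.3 Proof of (DC)

Since $\int E\wedge H_n\to\int E\wedge H$, we may assume that $E=0$. By (2) and (1),
$$\int_\Omega E_n\wedge H_n=(-1)^k\int_\Omega KE_n\wedge dH_n+\int_\Omega KdE_n\wedge H_n+\int_\Omega RE_n\wedge H_n .$$
The last term tends to $0$ because $R$ is compact. The first two are bounded by $C\|K\|$, where $C$ depends only on $N$ and on bounds for the two sequences. Since $\|K\|$ is arbitrarily small, (DC) follows.

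### 4.4 Proof of (MT)

Again assume that $E=0$. The functionals $\phi\mapsto\int E_n\wedge d\phi$ tend to $0$ pointwise and form a relatively compact set. Hence they tend to $0$ in norm. By the Hahn–Banach theorem there are forms $A_n,B_n\to0$ in $L^p$ such that
$$\int_\Omega E_n\wedge d\phi=\int_\Omega A_n\wedge\phi+\int_\Omega B_n\wedge d\phi\qquad(\phi\in Y^{N-k-1}).\tag{13}$$

Consider the duality between $L^p\times L^p$ and $L^q\times L^q$ given by
$$\langle(u,v),(\phi,\psi)\rangle=\int_\Omega v\wedge\phi+(-1)^k\int_\Omega u\wedge\psi .$$
By the definition of $Y$, the annihilator of the closed subspace $\{(u,du):u\in X^k\}$ is $\{(\phi,d\phi):\phi\in Y^{N-k-1}\}$. So (13) and the bipolar theorem give
$$E_n':=E_n-B_n\in X^k,\qquad dE_n'=(-1)^{k+1}A_n\to0\ \text{ in }L^p .$$

Put $u_n=KE_n'$. By (2),
$$E_n-du_n=B_n+KdE_n'+RE_n'\to0\quad\text{in }L^p.$$
In particular $u_n\rightharpoonup0$ in $X^{k-1}$. A weakly null sequence tends to $0$ uniformly on compact subsets of the dual, so $\int du_n\wedge H_n\to0$. Therefore $\int E_n\wedge H_n\to0$. This completes the proof of Theorem 1. ∎

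### 4.5 Proof of Corollary 2

Let $E_n\rightharpoonup0$ in the stated space, which is a Hilbert space under its graph norm. By (DC),
$$\kappa\|E_n\|_2^2\le\int_\Omega E_n\wedge*\mu E_n\to0.$$
This proves compactness.

For the last assertion take $N=3$, $\mu=I$ and $\Gamma=\partial\Omega$. Then $X^1=H_0(\operatorname{curl})$ and $Y^2=H(\operatorname{div})$, while $X^2=H_0(\operatorname{div})$ and $Y^1=H(\operatorname{curl})$. ∎

## 5. Proof of Theorem 3

The interface will form alternating fingers of width $\epsilon$ and horizontal length about $\omega_2(\epsilon)$. These run across corrugations of the boundary of period $2\epsilon$ and height $\omega_1(\epsilon)$. Their arc length is about $\omega_1(\epsilon)\omega_2(\epsilon)/\epsilon$. It stays bounded below although the fingers shrink to a point.

We first take $N=3$.

### 5.1 The pair

Choose $\epsilon_n\to0$ with $\omega_1(\epsilon_n)\omega_2(\epsilon_n)/\epsilon_n\to\eta_0$. Then $\omega_i(\epsilon_n)/\epsilon_n\to\infty$ for $i=1,2$. After passing to a subsequence, we can arrange the following.

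* The numbers $h_n=\omega_1(\epsilon_n)$ satisfy $\epsilon_n\le h_n<1$.
* There are even integers $m_n$ such that $\ell_n=m_n\epsilon_n$ satisfies $\frac12\omega_2(\epsilon_n)\le\ell_n\le\omega_2(\epsilon_n)<\frac14$.
* There are $w_n\to0$ such that the intervals $[w_n-2\epsilon_n,w_n+5\epsilon_n]$ are disjoint subsets of $(0,\frac14)$.

The numbers $L_n=m_nh_n$ are bounded away from $0$. If $\eta_0=\infty$, they tend to infinity.

Fix Lipschitz functions $\varphi_1,\varphi_2:\mathbb R\to[0,1]$ supported in $[-2,5]$ such that:

* $\varphi_1=1$ on $[-1,4]$;
* $\varphi_2=0$ within distance $\frac14$ of $\{0,2\}$, and $\varphi_2=1$ within distance $\frac14$ of $\{1,3\}$.

Let $\Lambda_n(t)=\operatorname{dist}(t,2\mathbb Z)$ on $[0,m_n]$, and $\Lambda_n=0$ elsewhere. Define
$$f(w,y)=\sum_nh_n\,\varphi_1\Big(\frac{w-w_n}{\epsilon_n}\Big)\Lambda_n\Big(\frac y{\epsilon_n}\Big),\qquad g(w)=\sum_n\ell_n\,\varphi_2\Big(\frac{w-w_n}{\epsilon_n}\Big).$$

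Every modulus satisfies $\omega(\epsilon)\min(1,r/\epsilon)\le\omega(r)$. So the summands have uniformly bounded $C^{\omega_1}$ and $C^{\omega_2}$ seminorms, respectively. Their supports are disjoint, so at most two summands contribute to any increment. Hence $f\in C^{\omega_1}$ and $g\in C^{\omega_2}$.

Set
$$\Omega=\{|w|<1,\ |y|<1,\ -1<z<f(w,y)\},$$
$$\Gamma=\{z=f(w,y),\ |w|\le\tfrac12,\ -\tfrac12\le y\le g(w)\}.$$
At the origin, the identity is a chart of the required type. Near every other boundary point, both the boundary and the interface are Lipschitz. So the pair is of class $(\omega_1,\omega_2)$.

### 5.2 The forms

Fix $n$ and drop it from the notation where convenient. Put
$$\hat w=\frac{w-w_n}\epsilon,\qquad\hat y=\frac y\epsilon,\qquad\hat z=\frac zh,\qquad\nu=10\big(\Lambda(\hat y)-\hat z\big).$$
Consider the open set
$$\Sigma=\{-1<\hat w<4,\quad0<\hat y<m,\quad|\hat z-\Lambda(\hat y)|<\tfrac16\}.$$
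In $\Sigma$, the domain $\Omega$ is given by $\nu>0$.

We first define a function $s$ that measures progress along the fingers. Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,\frac13]$ and $\theta=1$ on $[\frac23,\infty)$. On the part of $\Sigma$ where $j\le\hat y\le j+1$, for $j=0,\dots,m-1$, put
$$s=\frac{j+\theta(\hat z)}m\quad(j\text{ even}),\qquad s=\frac{j+1-\theta(\hat z)}m\quad(j\text{ odd}).$$
For each $j=0,\dots,m$, we have $s=j/m$ at all points of $\Sigma$ with $|\hat y-j|\le\frac16$. So $s$ is smooth on $\Sigma$, takes values in $[0,1]$, and satisfies $|ds|\le C/L$. Here and below, $C$ is independent of $n$.

Fix $\chi_0\in C_c^\infty(\mathbb R^2)$ equal to $1$ on the disc of radius $\frac78$ about the origin and supported in the concentric disc of radius $\frac98$. On $\Sigma$, define
$$\chi=\chi_0(\hat w-1,\nu),\qquad\psi=\chi_0(\hat w-2,\nu),\qquad E=s(1-s)\,d\chi,\qquad H=d\psi\wedge ds .$$
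Both forms have compact support in $\Sigma$, and we extend them by zero. They are bounded, and
$$dE=(1-2s)\,ds\wedge d\chi,\qquad dH=0.$$

On $\operatorname{supp}E\cap\partial\Omega$, the variable $\hat w$ is within $\frac18$ of $\{0,2\}$. There $y>0=g(w)$, so $E\in\mathcal F(\Gamma)$.

On $\operatorname{supp}H\cap\partial\Omega$, the variable $\hat w$ is within $\frac18$ of $\{1,3\}$. There $0<y<\ell=g(w)$, so $H\in\mathcal F(\Gamma')$.

### 5.3 The pairing

Stokes' theorem in the $(\hat w,\nu)$ half-plane gives
$$\int_{\nu>0}d\chi\wedge d\psi=\int_{\mathbb R}\chi\,\partial_{\hat w}\psi\big|_{\nu=0}\,d\hat w=1.$$
Indeed, $\psi$ passes from $0$ to $1$ where $\chi=1$, and returns to $0$ where $\chi=0$.

On the part of $\Sigma$ with $j<\hat y<j+1$, use the coordinates $(\hat w,\nu,\hat z)$. The form $ds$ vanishes unless $\frac13\le\hat z\le\frac23$. For such $\hat z$, the variable $\nu$ runs over the whole interval $(-\frac53,\frac53)$. These coordinates have orientation $(-1)^j$, which cancels the sign in $ds=(-1)^j\theta'(\hat z)\,d\hat z/m$. Therefore
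$$\int_\Omega E\wedge H=\sum_{j=0}^{m-1}\int_{j/m}^{(j+1)/m}s(1-s)\,ds=\frac16 .$$

### 5.4 The norms

Since $h\ge\epsilon$, we have $|d\chi|+|d\psi|\le C/\epsilon$. Also $|\Sigma|\le Cv$, where $v=\epsilon^2L=\epsilon\ell h\to0$. Put
$$E_n=\epsilon\,v^{-1/p}E,\qquad H_n=\epsilon^{-1}v^{1/p}H.$$
Then $\int_\Omega E_n\wedge H_n=\frac16$ and $dH_n=0$, while
$$\|E_n\|_p\le C,\qquad\|dE_n\|_p\le\frac C{L_n},\qquad\|H_n\|_q\le\frac{Cv}{\epsilon^2L}=C .$$
The measures of the supports tend to $0$. Hence $E_n\rightharpoonup0$ in $X$ and $H_n\rightharpoonup0$ in $Y$, and (DC) fails.

If $\eta_0=\infty$, then $\|dE_n\|_p\to0$. By (1), the first family of functionals in (MT) tends to $0$ in norm, and the second is identically zero. So (MT) fails.

### 5.5 Higher dimensions

For $N>3$, rotate the example:
$$\tilde\Omega=\{(\mathbf w,y,z)\in\mathbb R^{N-2}\times\mathbb R^2:(|\mathbf w|-2,y,z)\in\Omega\},$$
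and define $\tilde\Gamma$ in the same way. Polar coordinates identify this pair with $(\Omega\times S^{N-3},\Gamma\times S^{N-3})$, and product charts show that it has the same class.

Let $\mathrm{vol}$ be the suitably oriented volume form of $S^{N-3}$ with total mass one. The pullbacks of $E_n$ and $H_n\wedge\mathrm{vol}$ have all the required properties. ∎
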